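# Tight Bounds for Online Translational Packing, TSP Scheduling and Sorting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the optimal deterministic competitive ratio for packing $n$ convex polygons online by translations. It is $\Theta(\log^2 n/\log\log n)$ for strip packing, $\Theta(\log n/\sqrt{\log\log n})$ for perimeter packing and $\Theta(\sqrt n)$ for area packing. Bin packing has the same ratio as strip packing when widths are bounded away from 1. This improves all four parts of the main theorem of Aamand, Abrahamsen, Bartlmae, Khan, Kleist and Tóth. We also prove tight $\Omega(\log^2 n)$ lower bounds for online TSP scheduling and for online sorting in linear space.

## 1. Introduction

In *online translational packing*, $n$ convex polygons arrive one at a time. Each must be placed irrevocably, by a translation, so that interiors stay disjoint. There are four standard objectives.

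- *Strip packing:* the length used in $[0,\infty)\times[0,1]$.
- *Bin packing:* the number of unit squares used. As in [1], pieces have width at most $1-\delta$.
- *Perimeter packing* and *area packing:* the perimeter or area of the axis-parallel bounding box.

In *online TSP scheduling* [1], points $x_i$ of a metric space arrive and must receive times $t_i\ge0$ with $|t_i-t_j|\ge d(x_i,x_j)$. The cost is $\max_i t_i$.

In *online sorting* [2], $n$ numbers in $[0,1]$ arrive and must be written into empty cells of an array. The cost is the sum of the absolute differences between consecutive entries.

All algorithms here are deterministic. As in [1], the competitive ratio is the supremum of $\mathrm{ALG}/\mathrm{OPT}$ over inputs of size $n$. The table gives the best previous bounds that we know of; see also the recent account in [5].

| Problem | Previous lower bound | Previous upper bound | Now |
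|---|---|---|---|
| Strip packing; bin packing with fixed $\delta$ | $\Omega(\sqrt{\log n/\log\log n})$ [2] | $O(\log^2 n)$ [1] | $\Theta(\log^2 n/\log\log n)$ |
| Perimeter packing | $\Omega(\sqrt[4]{\log n/\log\log n})$ [2] | $O(\log n)$ [1] | $\Theta(\log n/\sqrt{\log\log n})$ |
| Area packing | $\Omega(\sqrt n)$ [3] | $O(\sqrt n\log^2 n)$ [1] | $\Theta(\sqrt n)$ |
| TSP scheduling | $\Omega(\sqrt{\log n/\log\log n})$ [1, 2] | $O(\log^2 n)$ [1] | $\Theta(\log^2 n)$ |
| Sorting in $\alpha n$ cells, fixed $\alpha>1$ | $\Omega(\log n/\log\log n)$ [2] | $O(\log^2 n)$ [4] | $\Theta(\log^2 n)$ |

Write $f(n)=\log^2 n/\log\log n$. Logarithms are natural unless a base is shown.

**Theorem 1.** The optimal competitive ratio for online translational packing of $n$ convex polygons is

1. $\Theta(f(n))$ for strip packing;
2. $O(f(n)/\delta)$ and $\Omega((1-\delta)f(n))$ for bin packing;
3. $\Theta(\sqrt{f(n)})$ for perimeter packing;
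4. $\Theta(\sqrt n)$ for area packing.

The algorithms need not know $n$.

The lower bound in part 4 is from [3]. All other bounds in Theorem 1 are new.

**Theorem 2.** Every algorithm for online TSP scheduling has competitive ratio $\Omega(\log^2 n)$, even in the Euclidean plane.

**Theorem 3.** For fixed $\alpha\ge1$, every algorithm for online sorting with at most $\alpha n$ cells can be forced to pay $\Omega(\log^2 n)$.

The packing algorithms of [1] use TSP scheduling as a black box. Theorem 2 shows that this black box is optimal, so our algorithms (Section 2) use the geometry directly. All our lower bounds come from one sorting game (Section 3). Sections 4 and 5 apply it recursively to packing and to scheduling.

Our adversaries release at most $n$ items. One obtains exactly $n$ by appending tiny pieces or repeated points. Notation is local to each section.

## 2. The algorithms

A *horizontal parallelogram* has two horizontal sides. Its *base* $\beta$ is their length, and its *shear* $t$ is the horizontal offset of the top side from the bottom side. At equal heights, a parallelogram $(\beta,t)$ fits inside $(\beta+|t-t'|,t')$.

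We use nested parallelogram containers, as in [2], with an initial stock at every scale, in the spirit of the composite trees of [4]. Only replacement containers are requested recursively. Hence the loss that compounds over the scales multiplies the area of the input but not the stock.

**Lemma 4.** Given $W$ and an integer $H\ge4$, one can pack online $n\le 2^{H/2}$ unit-height horizontal parallelograms, of width at most $W$ and total area $A$, into a strip of length
$$O\big(A\sqrt H+WH^2/\log H\big).$$

*Proof.* Let $\lambda=H/\log H\ge2$. For $0\le h\le H$, the dyadic subintervals of $[-W,W]$ of depth $h$ have length $\ell_h=2^{1-h}W$. Define $\beta_H=\lambda\ell_H$ and
$$\beta_h=k_h\left(\beta_{h+1}+\tfrac12\ell_{h+1}\right),\qquad k_h=\begin{cases}2&\text{if }\beta_{h+1}\le2\lambda\ell_{h+1},\\1&\text{otherwise.}\end{cases}$$
By induction, $\lambda\ell_h\le\beta_h\le3\lambda\ell_h$. Also $\beta_h\le3\beta_{h+1}$.

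For an interval $I$ of depth $h$, an *$I$-container* is a unit-height parallelogram with base $\beta_h$ whose shear is the midpoint of $I$. For $h<H$ it splits into $k_h$ compartments. Each compartment can hold a container for either half of $I$.

Initially, place one *active* container for every interval of depth less than $H$. Sorted by shear, the containers of one depth use length $O(\lambda W)$. The stock therefore uses length $O(\lambda HW)$.

A request for an $I$-container is served by a free compartment in the active container of the parent of $I$. If there is none, we first request a new active container for the parent. Requested containers of depth 0 are rectangles, and we append them at the right end of the packing.

When a piece $(\beta,t)$ arrives, take the largest $h\le H$ with $\beta\le\beta_h/2$. It exists because $\beta_0/2\ge W$. Request a container for a depth-$h$ interval containing $t$, and put the piece in it. The piece fits because $\beta+\ell_h/2\le\beta_h$. Moreover, $\beta_h\le6\beta+\beta_H$.

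Let $X_h$ be the total base of the requested containers of depth $h$. An active container is replaced only when it is full. So replacements contribute at most $(1+\frac1{2\lambda})X_{h+1}$ to $X_h$, and
$$X_0\le e^{H/(2\lambda)}(6A+n\beta_H)=O(A\sqrt H+W).\qquad\square$$

The next step follows the box-packing reduction of [1].

**Lemma 5.** Any $n$ convex polygons of total area $A$, maximum width $W$ and maximum height $Y$ can be packed online into at most $n$ axis-parallel boxes of total area
$$O\big(A\sqrt{\log n}+WYf(n)\big).$$
The boxes have width $O(W)$, and their heights are powers of two smaller than $2Y$. No parameter need be known in advance.

*Proof.* By [1, Lemma 3.3], a convex polygon lies in a horizontal parallelogram of at most four times its area and width, whose height is the polygon's height rounded up to a power of two.

Treat each height class separately, using Lemma 4 scaled to that height. Use the smallest powers of two $\hat W$ and $\hat H\ge4$ that are valid for the pieces of the class seen so far, and restart when either changes. Each piece lies in a window $[k\hat W,(k+2)\hat W]$ of the current strip, for some integer $k\ge0$. Assign it to one such window, and open the window as a box when it is first used.

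The quantity $\hat W\hat H^2/\log\hat H$ at least doubles at each restart. The class heights sum to $O(Y)$. Summing the bounds of Lemma 4 gives the claim. $\square$

For area packing we need a bound for rectangles in which $\sqrt n$ does not multiply the area.

**Lemma 6.** At most $n$ rectangles with power-of-two heights, total area $A$, maximum width $W$ and maximum height $Y$ can be packed online into a bounding box of area $O(A+\sqrt n\,WY)$.

*Proof.* Let $w,h$ be the current maximum width and height, rounded up to powers of two. A *phase* is a maximal period in which both are constant. Within a phase, use next fit to pack the rectangles of each height into shelves of width $w$. Use next fit again to pack the shelves into $w\times h$ *tiles*. The tiles of a phase have total area $O(A'+wh)$, where $A'$ is the area of the phase's rectangles. Overall there are at most $n$ tiles, of total area $O(A+WY)$.

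Maintain an enclosing rectangle of size $xw\times yh$. At the start of a phase, enlarge it if necessary so that $x,y\ge1$. When a tile is needed and no place for it is free, increase the smaller of $x,y$ by one. Cut the added row or column into places for tiles of this phase.

Let $m$ be the largest value that $x$ or $y$ ever takes. Every added row or column, except the last of its phase, is at least half covered by tiles. That last one and the initial enlargement each have area at most $mwh$. Since $wh$ at least doubles between phases, at all times
$$\text{enclosing area}\le2\cdot(\text{tile area})+4mwh.$$
If $m>1$, then both $x$ and $y$ are at least $m-1$ when $m$ is first attained. Hence $(m-1)^2\le2n+4m$, so $m=O(\sqrt n)$. $\square$

**Proof of the upper bounds in Theorem 1.** We use two known results on rectangles of total area $A$, maximum width $W$ and maximum height $Y$, in the form stated in [1, Lemmas 4.1 and 4.2].

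- If $Y\le1$, they can be packed online into a strip of length $O(A+W)$ [6, 7].
- They can be packed online into a box of perimeter $O(\sqrt A+W+Y)$ [3].

Feed the boxes of Lemma 5 to these two algorithms, or to Lemma 6. The optima for strip, perimeter and area packing are respectively $\Omega(A+W)$, $\Omega(\sqrt A+W+Y)$ and $\Omega(A+WY)$. This proves parts 1, 3 and 4.

For bin packing, simulate the strip algorithm and use the windows $[k\delta,k\delta+1]$ as bins, as in [1]. Every piece lies in one of them, and the strip optimum is at most the bin optimum. $\square$

## 3. The sorting game

Let $C_0=2^{24}$. The *sorting game* with parameters $N,q$ is played on an array of at most $Nq/C_0$ cells. In each round, the adversary names a value in $\{1,\dots,N\}$ that it has not named before. The player then writes this value into $q$ empty cells. The cost is the sum of the absolute differences between consecutive entries.

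**Theorem 7.** For every $p>0$ there are $c>0$ and $N_0$ such that the following holds. If $N\ge N_0$ and $1\le q\le N$, the adversary has a strategy under which every player who completes $\lfloor pN\rfloor$ rounds pays at least $cN\log^2N$.

Theorem 3 follows by taking $q=1$, $N=\lceil C_0\alpha n\rceil$ and $p=1/(2C_0\alpha)$, and dividing all values by $N$.

To prove Theorem 7, we view the array as a curve, which assigns an amount of space to each range of values. The adversary descends through the scales toward values that have little space. This resembles the nested-interval adversaries for list labeling [8]. At a constant fraction of the scales, the player must then keep moving space toward the requests (Lemma 10). But a curve of small variation is either slow or nearly straight at most scales, much as in Jones's traveling salesman theorem [9]. Neither behavior can supply this movement (Lemma 11).

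### 3.1 The array as a curve

Put $b=2^{12}$. Let $L$ be maximal with $2b^L\le N$, and let $B=b^L$. We use only $2B-1$ consecutive values, renamed as the integers in $(-B,B)$.

Two constants depending on $p$ are chosen at the end. The first is $\varepsilon\le b^{-2}$, a power of $1/b$. The second is $\Lambda\in(0,\varepsilon/16]$. Constants in $O(\cdot)$ are absolute, and those in $O_\varepsilon(\cdot)$ depend only on $\varepsilon$. We assume that $L$ is large in terms of $p,\varepsilon,\Lambda$. Set
$$Z=\Lambda LB/8,\qquad \mu=40\Lambda L,\qquad \tau=2\mu/q.$$

Cell $i$ corresponds to the time interval $[(2i-1)\tau,2i\tau]$. There are at most $Bq/2048$ cells and $Z/\tau=Bq/640$, so these intervals lie in $[\tau,Z-\tau]$.

Let $\gamma:[0,Z]\to\mathbb R$ be the piecewise linear function with vertices $(0,0)$, $(Z,0)$, and two vertices for each filled cell, so that $\gamma$ equals the cell's value on its interval. Let $\gamma^*$ be this function after the last round, and let $V$ be its total variation. The cost is at least $V-2B$, so it suffices to prove $V=\Omega_p(LZ)$.

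A *gap* is the time interval between two consecutive vertices. For a gap of duration $z$ and signed displacement $w$, put
$$v=w/z,\qquad \sigma=1+|v|,\qquad \lambda=z\sigma=z+|w|.$$
We insert vertices one at a time. Each insertion *splits* a gap $g$ into children $g_1,g_2$, numbered so that $z_1\le z_2$. The new vertex deviates from the old chord by
$$d=z_1|v_1-v|=z_2|v_2-v|.$$
The *bend* of the split is $\kappa=d\sigma^{-3/4}$. Let $\mathcal K$ be the sum of all bends.

**Lemma 8.** With outer sums over all splits:

- (a) $\sum\sum_i z_i\log(z/z_i)=O(LZ)$, and hence $\sum z_1=O(LZ)$;
- (b) $\mathcal K=O(V+\sqrt{LZV})$;
- (c) $\sum\sum_i z_i|\log(\sigma_i/\sigma)|\le4\mathcal K$.

*Proof.* (a) The first sum telescopes to at most $Z\log(Z/\tau)=O(LZ)$. Each split contributes at least $z_1\log2$.

(b) Let $G(v)=(\sqrt{1+|v|}-1)^2$. Then $0\le G(v)\le|v|$ and $G''(v)=\frac12(1+|v|)^{-3/2}$. Define the *energy* of a polygonal curve as $\sum_g zG(v)$. By convexity, inserting a vertex never decreases the energy.

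We have $G''\ge\sigma^{-3/2}/6$ on $[v-\sigma,v+\sigma]$. So, with $\Delta=|v_1-v|$, a split increases the energy by
$$e=\sum_i z_i\big[G(v_i)-G(v)-G'(v)(v_i-v)\big]\ge\frac{z_1\min(\Delta^2,\sigma\Delta)}{12\sigma^{3/2}}\ge\frac1{12}\min\Big(\frac{\kappa^2}{z_1},\kappa\Big).\tag{1}$$
Thus $\kappa\le12e+\sqrt{12z_1e}$. Now use $\sum e\le V$, part (a) and Cauchy–Schwarz.

(c) We have $z_i\log(\sigma_i/\sigma)\le z_i|v_i-v|/\sigma\le\kappa$, so the positive terms sum to at most $2\mathcal K$. The signed sum telescopes to a nonnegative number, because the initial gap has $\sigma=1$. $\square$

### 3.2 The adversary

For a gap $g$ with endpoint values $a,a'$, let $\rho_g$ be the uniform measure of mass $z$ between $a$ and $a'$. It is a point mass if $a=a'$. With sums over the current gaps, define
$$\rho=\sum_g\rho_g,\qquad \eta_y=\sum_g z\,\omega(\lambda/y)(\delta_a+\delta_{a'}),\qquad \omega(r)=\min(1,r^{-11/12}).$$
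The measure $\rho$ records how long $\gamma$ spends at each value. The measures $\eta_y$, which increase with $y$, will steer the adversary away from the ends of long gaps. Let $\xi$ be the counting measure on the values named so far.

A *node* is a pair $\nu=(h,x)$ with $0\le h\le L$, $x\in b^h\mathbb Z$ and $|x|\le B-b^h$. Define
$$\varphi_\nu(s)=\big(1-|s-x|/b^h\big)_+,\qquad F(\nu)=b^{-h}\int\varphi_\nu\,d(\rho+\varepsilon\eta_{b^h}-\mu\xi).$$
For $h\ge1$, the *scale* of $\nu$ is $y=b^{h-1}$, and its children are $\nu_i=(h-1,x+iy)$ for $|i|<b$. The weights $\pi_i=(1-|i|/b)/b$ sum to 1, and $\varphi_\nu=b\sum_i\pi_i\varphi_{\nu_i}$. Therefore
$$F(\nu)-\sum_i\pi_iF(\nu_i)=\frac{\varepsilon}{by}\int\varphi_\nu\,d(\eta_{by}-\eta_y)\ge0.\tag{2}$$

Call $\nu$ *calm* if $u_i:=F(\nu_i)-F(\nu)+\Lambda$ is positive for every $i$. Let $\bar u$ be the mean of the $u_j$ with $|j|\le b/2$. For $|i|<b/2$ put
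$$T_i=u_{i-1}+u_i+u_{i+1}-3\bar u.$$
By (2), $\sum_i\pi_iu_i\le\Lambda$. Also $\pi_j\ge1/(2b)$ for $|j|\le b/2$. So at a calm node $\bar u\le2\Lambda$, and the mean of the $T_i$ is at most $6\bar u/(b-1)$. Consequently,
$$T_i\ge u_i-6\Lambda\ge-6\Lambda\quad\text{for all }|i|<b/2,\qquad \min_iT_i\le\Lambda.\tag{3}$$

**The strategy.** Each node stores a pointer, initially undefined. In each round the adversary walks from the root $(L,0)$ to a node $(0,x)$, and names $x$. At a node $\nu=(h,\cdot)$ it acts as follows.

1. If $h\le L/2$, move to a child minimizing $F$.
2. If $h>L/2$ and $\nu$ is not calm, move to a child with $F(\nu_i)\le F(\nu)-\Lambda$.
3. If $h>L/2$ and $\nu$ is calm, call this a *calm visit*. If the pointer $i$ is undefined or $T_i>33\Lambda$, reset it to an index with $T_i\le\Lambda$. Then move to $\nu_i$.

**Lemma 9.** Each walk names a new value and makes at least $L/156$ calm visits.

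*Proof.* At the root, $F\le2Z/B=\Lambda L/4$. By (2), rule 1 does not increase $F$. Rule 2 decreases it by at least $\Lambda$. By (3), rule 3 increases it by at most $38\Lambda$. So the walk ends with $F<\mu$. A value named earlier has $F\ge q\tau-\mu=\mu$, so the value reached is new. In particular, it has $F\ge0$.

If there are $k$ calm visits, it follows that $0\le L/4+38k-(L/2-k)$. Hence $k\ge L/156$. $\square$

From now on we consider only nodes with $h>L/2$, and sums over $y$ range over their scales. For $|i|<b/2$, define
$$\psi_{\nu,i}=\sum_{|j-i|\le1}\varphi_{\nu_j}-\frac3{b+1}\sum_{|j|\le b/2}\varphi_{\nu_j},\qquad\text{so that}\qquad yT_i=\int\psi_{\nu,i}\,d(\rho+\varepsilon\eta_y-\mu\xi).$$
Each $\psi=\psi_{\nu,i}$ has the following properties.

- It has integral zero, is $(2/y)$-Lipschitz, and satisfies $-3/b\le\psi\le1$.
- It is at least $1/2$ on the support of $\varphi_{\nu_i}$, which contains every value reachable from $\nu_i$.
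- It is supported on $S_\nu=[x-(b/2+1)y,\ x+(b/2+1)y]$.

Each real number lies in $S_\nu$ for at most two nodes of a given scale.

Let $\eta_y^{\rm long}$ be the part of $\eta_y$ contributed by gaps with $\lambda\ge by$. For these gaps $\omega(\lambda/(by))=\frac b2\omega(\lambda/y)$, so $\eta_{by}-\eta_y\ge\frac b4\eta^{\rm long}_y$. Also $\varphi_\nu\ge1/4$ on $S_\nu$. At a calm node the left side of (2) is less than $\Lambda$, and thus
$$\varepsilon\,\eta_y^{\rm long}(S_\nu)\le16\Lambda y.\tag{4}$$

### 3.3 The requests force movement

Define $\tilde\eta_y$ like $\eta_y$, but with $\omega(r)$ replaced by $\tilde\omega(r)=\omega(r)\min\big(1,(2-r/b)_+\big)$. Then $0\le\eta_y-\tilde\eta_y\le\eta_y^{\rm long}$. Put
$$H_{\nu,i}=\int\psi_{\nu,i}\,d(\rho+\varepsilon\tilde\eta_y).$$
For two consecutive calm visits to $\nu$, let $\Delta H_{\nu,i}$ be the change between them. Define the *movement*
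$$M_\nu=\sum_{\text{consecutive calm visits}}\min\big(72\Lambda y,\ \max_i|\Delta H_{\nu,i}|\big),\qquad M=\sum_\nu M_\nu.$$

**Lemma 10.** $M\ge pLZ/2-72Z$.

*Proof.* At a calm visit to $\nu$ with pointer $i$, let $\Phi=H_{\nu,i}-\mu\int\psi_{\nu,i}\,d\xi$. By (4), $|\Phi-yT_i|\le16\Lambda y$. So resetting the pointer never increases $\Phi$. After the pointer update, $\Phi\in[-22\Lambda y,49\Lambda y]$.

Let $\Phi,\Phi'$ be the values after the update at two consecutive calm visits. The value named in the round of the first visit has $\psi_{\nu,i}\ge1/2$. Suppose that $k$ further values in $S_\nu$ are named before the second visit. Then
$$\Phi'-\Phi+\mu/2\le|\Delta H_{\nu,i}|+3\mu k/b.$$
The left side is also at most $72\Lambda y$, since $y\ge b^{L/2-1}\ge20L$.

Let $n_\nu$ be the number of calm visits to $\nu$, and let $k_\nu$ be the number of named values in $S_\nu$. Summing over consecutive visits gives
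$$\mu n_\nu/2\le72\Lambda y+M_\nu+3\mu k_\nu/b.$$
There are $R=\lfloor pN\rfloor\ge pB$ rounds. We have $\sum_\nu n_\nu\ge RL/156$, $\sum_\nu k_\nu\le2RL$ and $\sum_\nu\Lambda y\le2\Lambda LB/b\le Z$. Therefore
$$M\ge\mu RL\Big(\frac1{312}-\frac6b\Big)-72Z\ge\frac{\mu RL}{640}-72Z.$$
Finally, $\mu R\ge320pZ$. $\square$

### 3.4 Movement requires variation

**Lemma 11.** $M=O(\varepsilon LZ)+O_\varepsilon(\Lambda LZ+V+\mathcal K)$.

*Proof.* For a signed measure $\chi$, let $\|\chi\|_y=\sum_\nu\max_i|\int\psi_{\nu,i}\,d\chi|$, summed over the nodes of scale $y$. Writing $|\chi|$ for the total variation norm, we have
$$\|\chi\|_y\le2|\chi|,\qquad \|\delta_s-\delta_{s'}\|_y\le8|s-s'|/y.\tag{5}$$

**Step 1: decomposing $H$.** Define the *radius* of a gap as $r=z/\sigma^{11}$. For a threshold $\theta\in[b,b^2]$, call the gap *heavy* at scale $y$ if $r>\theta y$, and *light* otherwise.

Let $W$ be the total duration of the heavy children of light gaps, summed over all splits and scales. Suppose $\log_b\theta$ is uniform in $[1,2]$. Then the expected number of scales at which $g$ is light and $g_i$ is heavy is at most
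$$(\log_b(r_i/r))_+\le11\,|\log_b(\sigma_i/\sigma)|.$$
By Lemma 8(c), we can fix $\theta$ so that $W=O(\mathcal K)$. The strategy does not depend on $\theta$.

A heavy gap has $\lambda>by$ and $z\,\omega(\lambda/y)=y(r/y)^{1/12}>y$. By (4) and $\Lambda\le\varepsilon/16$,
$$\text{at a calm visit to }\nu,\text{ no heavy gap has an endpoint value in }S_\nu.\tag{6}$$
At such a visit, a heavy gap either misses $S_\nu$ or crosses all of it at constant speed. In both cases $\int\psi_{\nu,i}\,d\rho_g=0$.

Let $\rho_g^*$ be the image of Lebesgue measure on $g$ under the final curve $\gamma^*$. Let $U_y$ be the union of the current light gaps, and let $E_y=\sum_{g\text{ light}}(\rho_g-\rho_g^*)$. At every calm visit,
$$H_{\nu,i}=\varepsilon\int\psi_{\nu,i}\,d\tilde\eta_y+\int\psi_{\nu,i}\,dE_y+\int_{U_y}\psi_{\nu,i}(\gamma^*(t))\,dt.\tag{7}$$
Since $\min(72\Lambda y,\cdot)$ is subadditive, we can bound the contributions of these three terms to $M$ separately. For the first two, it suffices to sum the $\|\cdot\|_y$-norms of the changes over all splits and scales.

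**Step 2: the first term.** View a split in two stages.

First, move the endpoint masses while keeping the factor $\tilde\omega(\lambda/y)$ fixed. Mass $z_2$ moves a distance $|w_1|$ to the new vertex, and mass $z_1$ moves a distance $|w_2|$. The factor vanishes unless $y\ge\lambda/(2b)$. By (5) and $|w_i|\le z_i|v|+d$, the change summed over all scales is
$$O\big((z_2|w_1|+z_1|w_2|)/\lambda\big)=O(z_1+\kappa).$$

Second, replace the factor by $\tilde\omega(\lambda_i/y)$ for each child. The function $\tilde\omega$ is Lipschitz, and is constant on each side of $[1,2b]$. So the change summed over all scales is $O(\sum_iz_i|\log(\lambda_i/\lambda)|)$.

Since $\lambda=z\sigma$, Lemma 8 shows that the first term contributes $O(\varepsilon LZ+\mathcal K)$.

**Step 3: the second term.** For a split of $g$, put $\chi_g=\rho_{g_1}+\rho_{g_2}-\rho_g$. The split moves each point of the curve by at most $d$, so $\|\chi_g\|_y\le8zd/y$.

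If $w\ne0$, we also have $|\chi_g|\le2zd/|w|$. To see this, assume $w>0$.

- If $w_1,w_2\ge0$, then $|\chi_g|=\sum_i|z_i-zw_i/w|=2zd/w$.
- Otherwise some $w_i$ exceeds $w$. Then $\rho_{g_i}$ and $\rho_g$ have common mass $z_iw/w_i=z-zd/w_i$, so $|\chi_g|\le2zd/w_i$.

Hence $\|\chi_g\|_y=O(zd/\max(y,|w|))$.

The gap $g$ is light only at scales $y\ge r/b^2$. If $|v|\le1$, then $r=\Omega(z)$, and the sum of $\|\chi_g\|_y$ over these scales is $O(d)$. If $|v|>1$, then $|w|\le r\sigma^{12}$, and the sum is $O(d\log\sigma/\sigma)$. In both cases it is $O(\kappa)$.

Fix $y$. Give each split of a light gap $g$ the *price* $\|\chi_g\|_y+4\sum_{g_i\text{ heavy}}z_i$. This bounds the change in $E_y$ at that split.

A split of a heavy gap adds $\rho_{g_i}-\rho^*_{g_i}$ to $E_y$ for each light child $g_i$. Expand this measure along the later splits, stopping at heavy gaps and at final gaps, for which $\rho_g=\rho_g^*$. Its norm is at most the total price in the maximal subtree of light gaps rooted at $g_i$. These subtrees are disjoint.

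So the total change in $E_y$ is at most twice the total price. The second term therefore contributes $O(\mathcal K+W)=O(\mathcal K)$.

**Step 4: the third term.** A *pass* of $\nu$ is a connected component $P$ of $(\gamma^*)^{-1}(S_\nu)$. Put
$$I(P)=\max_i\Big|\int_P\psi_{\nu,i}(\gamma^*(t))\,dt\Big|\le|P|.$$
Current vertices are also vertices of $\gamma^*$. So by (6), at a calm visit each pass is either contained in $U_y$ or disjoint from it.

Along the calm visits, a pass changes status at most $1+2k$ times, where $k$ is the number of times it leaves $U_y$. Each time it leaves, almost every point of it has moved from a light gap to a heavy child. Hence the third term contributes at most
$$O(W)+\sum_y\sum_\nu\sum_P\min(72\Lambda y,I(P)).\tag{8}$$
The remaining sum depends only on $\gamma^*$.

**Step 5: summing over passes.** For a power $Y$ of $b$, define $t_0=0$, and let $t_{j+1}$ be the first time after $t_j$ at which $|\gamma^*-\gamma^*(t_j)|=Y$. The intervals $[t_j,t_{j+1}]$ are the *$Y$-crossings*. At most one *remainder* interval follows them. Let $\Gamma_Y$ interpolate $\gamma^*$ at these times and at $Z$. Since $\gamma^*(t_j)\in Y\mathbb Z$, the polygon $\Gamma_{Y/b}$ refines $\Gamma_Y$.

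For a scale $y$, put $Y=y/\varepsilon$ and $y'=\varepsilon y$. Let $J$ be a $Y$-crossing or the remainder. Let $e(J)$ and $e'(J)$ be the increases in energy and in total variation on $J$ when $\Gamma_Y$ is refined to $\Gamma_{y'}$. Energy and variation both increase under refinement and lie in $[0,V]$. So
$$\sum_y\sum_J\big(e(J)+e'(J)\big)=O_\varepsilon(V).\tag{9}$$

Cut the passes at the endpoints of the intervals $J$. This can only increase (8). We bound the contribution of the passes inside one interval $J$, of duration $z$. There are three cases.

*Slow: $z\ge Y$, or $J$ is the remainder.* On a pass that stays within $5y'$ of an end of $S_\nu$, we have $|\psi_{\nu,i}|\le10\varepsilon$. These passes contribute $O(\varepsilon z)$.

At most two passes contain the start of $J$. Every other remaining pass starts at an end of $S_\nu$ and moves more than $5y'$, so it contains a full $y'$-crossing. There are at most $(Y+e'(J))/y'$ such crossings in $J$, and each lies in at most two passes. Each pass contributes at most $72\Lambda y$. So $J$ contributes
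$$O(\varepsilon z)+O_\varepsilon\big(\Lambda Y+e'(J)\big).$$
For slow crossings, $Y\le z$. For remainders, $\sum_yY=O_\varepsilon(B)=O_\varepsilon(Z)$. By (9), the total in this case is $O(\varepsilon LZ)+O_\varepsilon(\Lambda LZ+V)$.

*Bent: $J$ is not slow, and some vertex of $\Gamma_{y'}$ deviates from the chord of $J$ by more than $y'$.* The chord has $\sigma\le2Y/z$, so splitting it at that vertex has bend at least $\varepsilon^2z/2$. By (1), $e(J)\ge\varepsilon^4z/48$. The passes in $J$ contribute at most $2z$. By (9), the total in this case is $O_\varepsilon(V)$.

*Straight: all other $J$.* Let $\ell$ be the chord of $J$, which has speed $Y/z$. Then $|\gamma^*-\ell|\le3y'$ on $J$.

Fix $\nu$. The times at which $\ell$ lies in $S_\nu$, at distance more than $3y'$ from both ends, form an interval contained in a single pass. Outside this interval, the passes of $\nu$ have total duration $O(y'z/Y)$. On this interval, replacing $\gamma^*$ by $\ell$ changes the integral by $O(y'z/Y)$. Thus
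$$\sum_PI(P)\le\max_i\Big|\int_J\psi_{\nu,i}(\ell(t))\,dt\Big|+O(y'z/Y).$$
Since $\psi_{\nu,i}$ has integral zero, the first term vanishes unless $S_\nu$ contains an end value of $\ell$. That happens for at most four nodes, and the term is then $O(yz/Y)=O(\varepsilon z)$. Only $O(Y/y)$ nodes have a pass in $J$, so the error terms also sum to $O(\varepsilon z)$. The total in this case is $O(\varepsilon LZ)$.

Adding the bounds from Steps 2–5 proves the lemma. $\square$

**Proof of Theorem 7.** Lemmas 8(b), 10 and 11 give
$$pLZ/2-72Z\le C\varepsilon LZ+C_\varepsilon\big(\Lambda LZ+V+\sqrt{LZV}\big),$$
where $C$ is absolute and $C_\varepsilon$ depends only on $\varepsilon$. Choose $\varepsilon$ with $C\varepsilon\le p/8$, and then $\Lambda$ with $C_\varepsilon\Lambda\le p/8$. For large $L$ we obtain $V=\Omega_p(LZ)=\Omega_p(N\log^2N)$. $\square$

## 4. Lower bounds for packing

A *job* of integer *slope* $s\ge0$ is a unit-height horizontal parallelogram with base 1 and shear $2s$. In a strip packing, the horizontal coordinates $t,t'$ of the centers of two jobs satisfy
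$$|t-t'|\ge1+|s-s'|.\tag{10}$$

**Proposition 12.** For every large $n$ there is an $S\le n$ with the following property. An adversary can release at most $S$ jobs, with slopes in $[0,S)$, so that every online assignment of times $t\ge0$ satisfying (10) has $\max t=\Omega(f(n)S)$.

The recursion below first forces almost the whole target load everywhere. It then uses the sorting game to obtain the remaining load by raising only a small fraction of the places. The number of jobs grows exponentially with the target, but its bound, relative to the range of slopes, halves at each level.

*Proof.* Let $p=4^{-12C_0}/2$, and take $c$ from Theorem 7. For large $N$, set
$$a=\lfloor c\log^2N/100\rfloor,\qquad J=4\lceil\log_2a\rceil,\qquad Q=13C_0J,$$
$$u=aQ,\qquad q=12C_0u,\qquad m=12Nu=Nq/C_0.$$
Then $q\le N$. Let $r_0=1$ and $r_j=2N(Q+1)r_{j-1}$.

A *$j$-slot* is a time interval $[ir_j,(i+1)r_j)$ with $i\ge0$ an integer. A *$j$-block* is a slope interval $[x,x+Qr_j)$ with $x$ an integer.

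For $j\ge1$, cut a $j$-block into $Q$ *segments* of length $r_j$. Cut each segment into $2N$ equal intervals. Each of these begins with a $(j-1)$-block, which we call a *child*. Different children are separated by at least $r_{j-1}$. By (10), their jobs never share a $(j-1)$-slot.

**The procedure.** For a $j$-block $I$ and an integer $k\le Qu$, we define $\mathrm{Force}(I,k)$. It guarantees that the jobs with slopes in $I$, including earlier ones, occupy at least $k$ different $j$-slots.

If $k\le0$, do nothing. Otherwise, if $j=0$, release $k$ jobs with a slope in $I$. For $j\ge1$, call the $(j-1)$-slots *cells*, and perform two steps.

*Step 1.* Call $\mathrm{Force}(I',k-u)$ for each of the $2NQ$ children $I'$. For each child, *reserve* exactly $(k-u)_+$ of the cells that it occupies. Reservations are local to the current call.

A *run* is a maximal sequence of consecutive unreserved cells inside one $j$-slot. If that slot contains a reserved cell, then the run is adjacent to one within the slot. The run's *anchor* is then the slope of a job of $I$ in that cell. Every other run is a whole slot and has no anchor.

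*Step 2.* For each segment $\Sigma$ in turn, play the sorting game with parameters $N,q$ on an array of $m$ cells. The positions of the array correspond, in order, to a growing list of cells.

The list begins with the runs anchored in $\Sigma$ or in an adjacent segment, sorted by anchor. An unanchored run is appended when this game first uses it. Within a run, cells are listed in time order.

When the adversary of Theorem 7 names $x$, call $\mathrm{Force}(I',k+q)$ for the $2x$-th child $I'$ in $\Sigma$. Take $q$ unreserved cells occupied by $I'$ as the player's answer. If such a cell lies in an anchored run, that run is already listed, because slopes within one $j$-slot differ by less than $r_j$. Stop the game as soon as the list has more than $m$ cells. Until then, every answer is a legal move.

**Each game stops within $\lfloor pN\rfloor$ rounds.** Suppose it does not. In each filled cell, choose one job of the corresponding child. We bound the variation of these slopes along the list, using (10).

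- Inside a run of $\ell$ cells, the variation is at most $\ell r_{j-1}$.
- Going from the anchor to the run's first job costs at most $2\ell r_{j-1}$. So does returning from its last job.
- The sorted anchors have total variation at most $3r_j$.
- Entering an unanchored run from the previous job costs at most $r_j=\ell r_{j-1}$.

The total is at most $5mr_{j-1}+3r_j$. Slopes representing values $x\ne x'$ differ by at least $|x-x'|(Q+1)r_{j-1}$. So the cost in the game is at most $60Na+6N<cN\log^2N$. This contradicts Theorem 7.

**The guarantee holds.** Suppose that $I$ occupies fewer than $k$ slots at the end. Every listed run lies in one of these slots. The number of unreserved cells in them is less than
$$2N(Q+1)k-2NQ(k-u)=2N(k+Qu)\le4NQu.$$
Each run appears in at most three lists. But each of the $Q$ lists has more than $12Nu$ cells, a contradiction.

**Counting jobs.** We claim that $\mathrm{Force}(I,k)$ on a $j$-block releases at most $u\,4^{k/u}(NQ)^j$ jobs. This is clear for $j=0$. The inductive step follows from
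$$2NQ\cdot4^{-1}+pNQ\cdot4^{q/u}=NQ.$$

Run the procedure on the $J$-block $[0,S)$, where $S=Qr_J$, with $k=Ju/4$. Every target in the recursion is at most $Ju/4+Jq\le Qu$, as required. Since $r_J\ge(2NQ)^J$, the number of jobs is at most
$$u\,2^{J/2}(NQ)^J\le a\,2^{-J/2}Qr_J\le S.$$
Some job receives a time of at least $(Ju/4-1)r_J=\Omega(JaS)$.

Finally, $\log S=O(\log N\log\log N)$. So we can choose $N$ with $\log N=\Theta(\log n/\log\log n)$ and $S\le n$. Then $Ja=\Theta(f(n))$. $\square$

**Proof of the lower bounds in Theorem 1.** Offline, sort the jobs by slope and place their bottom sides consecutively. This uses length at most $3S$, which proves part 1. The other two reductions are similar to those in [2].

For part 2, scale horizontally by $(1-\delta)/(3S)$. All pieces then have width at most $1-\delta$ and fit together in one bin. Concatenating the algorithm's bins in order of opening gives an online strip packing. So the algorithm uses $\Omega((1-\delta)f(n))$ bins.

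For part 3, scale horizontally by $1/(3S)$, so that the optimal perimeter is at most 4. Suppose an algorithm always keeps the perimeter at most an integer $D$ on these inputs. Put the origin in the first piece. Then all pieces lie in $[-D,D]^2$.

Cut this square into $4D$ horizontal slabs of height $1/2$, and concatenate them into a strip of length $8D^2$. Each piece fully crosses some slab. Keep only its part in one such slab, which is a parallelogram with base $1/(3S)$ and shear $s/(3S)$. The center coordinates of these parts, multiplied by $6S$, are determined online and satisfy (10). Proposition 12 gives $48D^2S=\Omega(f(n)S)$, so $D=\Omega(\sqrt{f(n)})$.

The lower bound in part 4 holds already for rectangles [3]. $\square$

## 5. The lower bound for TSP scheduling

In the plane, the adversary can attach several new subinstances at each named value. This allows the forced load to double at every level.

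**Proof of Theorem 2.** Let $K=10C_0$ and $p=1/(2K)$, and take $c,N_0$ from Theorem 7. For $j\ge1$, let $q_j=K2^{j-1}$ and $N_j=\lceil\exp(C2^{j/2})\rceil$. Choose the constant $C$ so large that
$$N_j\ge\max(N_0,q_j)\qquad\text{and}\qquad c\log^2N_j>6\cdot2^j.$$
Put $r_0=1$ and $r_j=5N_jr_{j-1}$. As before, a $j$-slot is a time interval $[ir_j,(i+1)r_j)$.

For a directed segment $\Sigma$ of length $r_j$, we define a procedure $\mathcal G_j(\Sigma)$ with two guarantees.

1. The points it releases occupy at least $2^j$ different $j$-slots.
2. These points lie on a connected union of segments that contains $\Sigma$ and has total length at most $2r_j$.

The procedure $\mathcal G_0$ releases the starting point of $\Sigma$.

For $j\ge1$, choose coordinates so that $\Sigma=[0,r_j]\times\{0\}$. Play the sorting game with parameters $N_j,q_j$. The cells are $(j-1)$-slots. The array consists of the $j$-slots used by this call, in order of first use. We stop once $2^j$ of them have been used, so $5N_j2^j=N_jq_j/C_0$ cells suffice.

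When $x$ is named, run $\mathcal G_{j-1}$ on $K$ upward vertical segments, starting at
$$(5xr_{j-1},\ 5ir_{j-1}),\qquad 0\le i<K.$$
By guarantee 2, each such call stays within distance $2r_{j-1}$ of its starting point. Points from different calls are therefore at least $r_{j-1}$ apart and occupy different cells. So we obtain $q_j$ new cells, which we take as the player's answer.

Points belonging to values $x\ne x'$ are at distance at least $|x-x'|r_{j-1}$. Hence each $j$-slot contributes at most $5N_j$ to the cost of the game, and each transition between slots contributes at most $N_j$. Until we stop, the cost is at most $6N_j2^j<cN_j\log^2N_j$. By Theorem 7, we stop within $pN_j$ rounds. This proves guarantee 1.

For guarantee 2, join the $K$ calls of each round to $\Sigma$ by a vertical segment of length $5Kr_{j-1}$. The total length is at most
$$r_j+pN_j\cdot7Kr_{j-1}\le2r_j.$$

The procedure $\mathcal G_J$ releases at most $\prod_{j=1}^JN_j=\exp(O(2^{J/2}))$ points. By guarantee 2, they lie on a tour of length at most $4r_J$, so $\mathrm{OPT}\le4r_J$. By guarantee 1, the algorithm pays at least $(2^J-1)r_J$. Choosing $J$ with $2^J=\Theta(\log^2n)$, so that at most $n$ points are released, gives ratio $\Omega(\log^2n)$. $\square$

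Our adversaries are adaptive. Whether randomized algorithms can beat the new lower bounds against an oblivious adversary remains open.
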